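\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the metastability of Kolmogorov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Lin and Xu on enhanced damping
near the Kolmogorov flow, for the linearized and the nonlinear 2D
Navier--Stokes equations, on rectangular and square tori. In Fourier variables
the linearized equation moves energy between neighboring frequencies. We
differentiate one bounded weighted sum of the fluxes and obtain a space-time
bound for the low frequencies. Together with the dissipation law, this proves
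the linear theorem. The nonlinear theorem follows from Duhamel's formula and,
on the square torus, an explicit bound for the modes $\cos x$ and $\sin x$. No
spectral theory and no estimates above the energy level are used.
\end{abstract}

\section{Introduction}

We study the 2D Navier--Stokes equation in vorticity form,
\begin{equation}
\partial_t\Omega+U\cdot\nabla\Omega=\nu\Delta\Omega,\qquad
U=(\partial_y\Psi,-\partial_x\Psi),\qquad -\Delta\Psi=\Omega, \label{NS}
\end{equation}
on the torus
\[
\mathbb{T}_\alpha=\big(\mathbb{R}/\tfrac{2\pi}{\alpha}\mathbb{Z}\big)\times
\big(\mathbb{R}/2\pi\mathbb{Z}\big),\qquad \alpha\ge1 .
\]
The vorticity $\Omega$ is real and has mean zero. A constant mean velocity
would only translate the solution, which changes none of the norms below. The
Kolmogorov flow is the solution $U=e^{-\nu t}(\sin y,0)$,
$\Omega=-e^{-\nu t}\cos y$, and the linearization of (\ref{NS}) at this flow is
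\begin{equation}
\partial_t\omega+e^{-\nu t}\sin y\,\partial_xL\omega=\nu\Delta\omega,
\qquad L=1+\Delta^{-1}. \label{LNS}
\end{equation}
The flow is called metastable because its non-shear perturbations disappear
long before the viscous time $1/\nu$. Beck and Wayne \cite{BW} proved this for
the model in which $L$ is replaced by the identity. Lin and Xu \cite{LX} proved
it for (\ref{LNS}) and studied (\ref{NS}). Our purpose is to give short proofs
of their two main theorems, as stated in the arXiv version of July 2017.

We write $\|\cdot\|$ for the $L^2(\mathbb{T}_\alpha)$ norm, $P_0$ for the
average in $x$, $P_{\neq0}=I-P_0$, and $X=P_{\neq0}L^2$ for the non-shear space.
Let $P_2$ be the orthogonal projection onto
$\operatorname{span}\{\cos y,\sin y\}$. When $\alpha=1$, let $P_1$ be the
orthogonal projection onto the anomalous modes
$\operatorname{span}\{\cos x,\sin x\}$.

\begin{theorem}\label{thm-lin}
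Given $\alpha\ge1$ and $\tau,\delta>0$, there is $\nu_0>0$ such that the
following holds for $0<\nu<\nu_0$ and every solution of (\ref{LNS}) with
$\omega(0)\in X$.

i) (Rectangular torus) If $\alpha>1$, then
$\|\omega(\tau/\nu)\|\le\delta\|\omega(0)\|$.

ii) (Square torus) If $\alpha=1$, then
$\|(I-P_1)\omega(\tau/\nu)\|\le\delta\|(I-P_1)\omega(0)\|$.
\end{theorem}

\begin{theorem}\label{thm-nonlin}
Given $\alpha\ge1$ and $d,\tau,\delta>0$, there is $\nu_0>0$ such that the
following holds for every solution of (\ref{NS}) with $\Omega(0)\in L^2$ and
\begin{equation}
0<\nu<\nu_0\|P_2\Omega(0)\|,\qquad \|(I-P_2)\Omega(0)\|\le d\nu . \label{data}
\end{equation}

i) (Rectangular torus) If $\alpha>1$, then
\[
\|P_{\neq0}\Omega(\tau/\nu)\|\le\delta\|P_{\neq0}\Omega(0)\| .
\]

ii) (Square torus) If $\alpha=1$, then
\[
\inf_{0\le t\le\tau/\nu}\|(I-P_1)P_{\neq0}\Omega(t)\|
\le\delta\|P_{\neq0}\Omega(0)\| .
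\]
\end{theorem}

As $\delta$ is arbitrary, each inequality can be made strict when its right
side is not zero. Theorem \ref{thm-nonlin} holds for every $d$, whereas
\cite{LX} asserts it for one small $d$. The first condition in (\ref{data})
says that $\nu$ is small compared with the amplitude of the Kolmogorov flow.
This is implicit in \cite{LX}, where the amplitude is fixed to be one. It cannot
be dropped, since $\varepsilon e^{-4\alpha^2\nu t}\cos2\alpha x$ solves
(\ref{NS}) and decays only at the viscous rate.

Let us describe the proof. Put $g=L\omega$. The dissipation law of \cite{LX}
bounds $\nu\int\|\nabla g\|^2dt$, so it controls the high frequencies. What is
needed is a bound for the time that the solution spends at low frequencies. We
prove that, uniformly in $\nu$,
\begin{equation}
\int_0^\infty e^{-\nu t}\|g(t)\|_{H^{-3/2}}^2\,dt\le C\|g(0)\|^2 .
\label{key}
\end{equation}
Fix a horizontal wave number and let $g_l$ be the Fourier coefficients of $g$
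in $y$. The flux of energy between the frequencies $l$ and $l+1$ is a multiple
of $\re(g_l\bar g_{l+1})$. We differentiate
\begin{equation}
J=\sum_{l\in\mathbb{Z}}w_l\re(g_l\bar g_{l+1}), \label{J}
\end{equation}
where $w_l$ is the odd primitive of the symbol of $(-\Delta)^{-1}$. The
transport term contributes a definite sign. Since $w_l$ is bounded, $J$ is
controlled by the energy and its viscous error by the dissipation. This gives
(\ref{key}), and Theorem \ref{thm-lin} follows by interpolation, for both tori
at once. For Theorem \ref{thm-nonlin} we use the linear estimates on one time
interval much shorter than $1/\nu$, on which the nonlinear terms have a small
total effect.

We now compare this with earlier proofs. Following Constantin, Kiselev, Ryzhik
and Zlato\v{s} \cite{CKRZ}, Lin and Xu control the low frequencies by the RAGE
theorem. This requires excluding embedded eigenvalues through the Rayleigh
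equation, comparing viscous and inviscid solutions, and iterating over many time
intervals. The optimal linear time scale $\nu^{-1/2}$ was later obtained by wave
operators \cite{WZZ}, by hypocoercivity \cite{WZ}, and, for the forced steady
flow, by resolvent estimates \cite{IMM,LWZ}. Larger nonlinear basins are known
when $\alpha>1$ \cite{WZZ,CJWZ}, and \cite{CJWZ} derives from resolvent bounds
a space-time estimate stronger than (\ref{key}) in that case.

The simplest earlier proof of Theorem \ref{thm-lin} that we know, and the
closest to ours, is that of Wei and Zhang \cite{WZ}; see also its adaptation in
\cite{LZ}. It combines four functionals with time-dependent weights: the
energy, an $H^1$ energy, a mixed term, and a further invariant of the inviscid
flow. Their mixed term is (\ref{J}) with the unbounded weight $w_l=l+\frac12$,
and the favorable sign of the nonlocal term in its derivative is their
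observation. With our bounded weight, the $H^1$ energy, the further invariant
and the time weights are all unnecessary. The price is the time scale
$\nu^{-3/5}$ in place of $\nu^{-1/2}$, which is enough for both theorems.

Bounded multipliers of this kind go back to Morawetz \cite{Mor} and Kato
\cite{Kato}; here the frequency $l$ plays the role of the position. Positive
commutators were applied to shear flows in \cite{GNRS}. The three-term Fourier
recurrence is that of Meshalkin and Sinai \cite{MS}. The use of the nonlinear
dissipation law to pass from linear to nonlinear damping appears in
\cite{LX,WZZ}. Apart from the standard well-posedness theory and Sobolev
inequalities, everything we use is proved below.

Section 2 contains the linear estimates and the proof of Theorem
\ref{thm-lin}. Section 3 contains the proof of Theorem \ref{thm-nonlin}.

\section{Enhanced damping for the linearized equation}

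Throughout, $0<\nu\le1$, and $C$ denotes constants depending only on $\alpha$
and, in Section 3, on $d$. For $f$ of mean zero we put
$\|f\|_{H^s}=\|(-\Delta)^{s/2}f\|$. Solutions of (\ref{NS}) and (\ref{LNS}) with
$L^2$ data lie in $C_tL^2\cap L^2_tH^1$ on bounded time intervals and are smooth
after the initial time, which justifies the computations.

\subsection{Damping on rectangular and square tori}

The operator $L$ multiplies $e^{i(\kappa x+ly)}$ by $1-(\kappa^2+l^2)^{-1}$.
Hence $0\le L^2\le L\le1$ on functions of mean zero. On $X$, the multiplier
vanishes only at the anomalous modes of the square torus, and elsewhere it is
at least a constant $c_\alpha>0$. Set
\[
Q=I\ \text{ if }\alpha>1,\qquad Q=I-P_1\ \text{ if }\alpha=1,\qquad
E(f)=\langle Lf,f\rangle .
\]
Then
\begin{equation}
c_\alpha^2\|Qf\|^2\le\|Lf\|^2\le E(f)\le\|Qf\|^2,\qquad f\in X. \label{equiv}
\end{equation}
In this section $\omega$ is a solution of (\ref{LNS}) with values in $X$, and
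$g=L\omega$. We begin with the dissipation law.

\begin{lemma}\label{lem-energy}
The function $E(\omega(t))$ is nonincreasing, and for $t\ge s$,
\[
\|g(t)\|^2+2\nu\int_s^t\|\nabla g\|^2\,dt'\le E(\omega(s)).
\]
\end{lemma}

\begin{proof}
Pair (\ref{LNS}) with $g$. Since $\langle\sin y\,\partial_xg,g\rangle=0$ and
$L^2\le L$,
\[
\frac{d}{dt}E(\omega)=-2\nu\langle\nabla\omega,L\nabla\omega\rangle
\le-2\nu\|\nabla g\|^2 .
\]
Integrate and use (\ref{equiv}).
\end{proof}

The next lemma is the main step. By (\ref{equiv}) it is the same as
(\ref{key}).

\begin{lemma}\label{lem-flux}
We have
$\displaystyle\int_0^\infty e^{-\nu t}\|g(t)\|_{H^{-3/2}}^2\,dt\le
CE(\omega(0))$.
\end{lemma}

\begin{proof}
Fix $\kappa\in\alpha\mathbb{Z}$ with $\kappa\ge1$; the modes with negative
$\kappa$ are the complex conjugates. Let $c_l$ and $g_l$ be the coefficients of
$e^{i(\kappa x+ly)}$ in $\omega$ and $g$, and put
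\[
a=e^{-\nu t},\qquad\lambda_l=\kappa^2+l^2,\qquad\mu_l=1/\lambda_l,\qquad
m_l=1-\mu_l .
\]
Then $g_l=m_lc_l$, and (\ref{LNS}) reads
\begin{equation}
\dot c_l=\frac{\kappa a}{2}(g_{l+1}-g_{l-1})-\nu\lambda_lc_l . \label{chain}
\end{equation}
Define $J$ by (\ref{J}) with
\[
w_l=\frac12\sum_{j\le l}\mu_j-\frac12\sum_{j>l}\mu_j .
\]
Thus $w_l-w_{l-1}=\mu_l$ and
$|w_l|\le\frac12(\kappa^{-2}+\pi\kappa^{-1})\le3/\kappa$. Multiplying
(\ref{chain}) by $m_l$ gives the equation for $g_l$, and after shifting indices
we find
\begin{equation}
\dot J=-\frac{\kappa a}{2}R
-\nu\sum_lw_l(\lambda_l+\lambda_{l+1})\re(g_l\bar g_{l+1}), \label{Jdot}
\end{equation}
where
\[
R=\sum_l(w_lm_{l+1}-w_{l-1}m_{l-1})|g_l|^2
+\sum_lm_l\mu_l\re(g_{l-1}\bar g_{l+1}).
\]

We bound $R$ from below. Let $z_l=\frac12(w_l+w_{l-1})$, so that
$w_l=z_l+\frac12\mu_l$ and $w_{l-1}=z_l-\frac12\mu_l$. The inequality
$\re(g_{l-1}\bar g_{l+1})\ge-\frac12(|g_{l-1}|^2+|g_{l+1}|^2)$ gives
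$R\ge\sum_lr_l|g_l|^2$ with
\[
r_l=z_l(m_{l+1}-m_{l-1})+\frac12\sum_\pm m_{l\pm1}(\mu_l-\mu_{l\pm1}).
\]
Since $m_{l\pm1}-m_l=\mu_l-\mu_{l\pm1}$, replacing $m_{l\pm1}$ by $m_l$ in the
last sum can only decrease it. Hence
\[
r_l\ge z_l(\mu_{l-1}-\mu_{l+1})
+m_l\Big(\mu_l-\frac{\mu_{l-1}+\mu_{l+1}}{2}\Big).
\]
Multiply by $\lambda_{l-1}\lambda_{l+1}=(\lambda_l+1)^2-4l^2$ to get
\begin{equation}
\lambda_{l-1}\lambda_{l+1}\,r_l\ge4lz_l+m_l(1+\mu_l-4l^2\mu_l). \label{r1}
\end{equation}
The sequence $z_l$ is odd, and for $l\ge1$,
\[
z_l=\tfrac12\mu_0+\mu_1+\dots+\mu_{l-1}+\tfrac12\mu_l
\ge l\mu_l+\tfrac12(\mu_0-\mu_l)=l\mu_l+\frac{l^2}{2\kappa^2\lambda_l}.
\]
So $4lz_l$ absorbs the negative term in (\ref{r1}). Using $0\le m_l\le1$ and
$\kappa\ge1$, we obtain for every $l\in\mathbb{Z}$
\[
\lambda_{l-1}\lambda_{l+1}\,r_l
\ge m_l\Big(1+\frac{2|l|^3}{\kappa^2\lambda_l}\Big)
\ge m_l\,\frac{\kappa^3+|l|^3}{\kappa^2\lambda_l}
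\ge\frac{m_l\lambda_l^{1/2}}{2\kappa^2}.
\]
Now $\lambda_{l-1}\lambda_{l+1}\le4\lambda_l^2$, and $m_l\ge c_\alpha$ whenever
$g_l\ne0$. Therefore
\[
R\ge\frac{c_\alpha}{8\kappa^2}\sum_l\lambda_l^{-3/2}|g_l|^2 .
\]

Insert this in (\ref{Jdot}). Since $|w_l|\le3/\kappa$ and
$\lambda_{l\pm1}\le3\lambda_l$, we have
\[
\frac{d}{dt}(\kappa J)+\frac{c_\alpha a}{16}\sum_l\lambda_l^{-3/2}|g_l|^2
\le12\nu\sum_l\lambda_l|g_l|^2,\qquad|\kappa J|\le3\sum_l|g_l|^2 .
\]
Integrating in time and summing over $\kappa$ gives
\[
\frac{c_\alpha}{16}\int_0^te^{-\nu s}\|g\|_{H^{-3/2}}^2\,ds
\le3\|g(0)\|^2+3\|g(t)\|^2+12\nu\int_0^t\|\nabla g\|^2\,ds .
\]
By Lemma \ref{lem-energy}, the right side is at most $9E(\omega(0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lin}]
For every $\lambda>0$ we have
$1\le\nu^{2/5}\lambda+(\nu^{2/5}\lambda)^{-3/2}$. By Plancherel's theorem,
\[
\|g\|^2\le\nu^{-3/5}\big(\nu\|\nabla g\|^2+\|g\|_{H^{-3/2}}^2\big).
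\]
The monotonicity of $E$, (\ref{equiv}) and the two lemmas now give
\[
tE(\omega(t))\le C\int_0^t\|g\|^2\,ds\le Ce^{\nu t}\nu^{-3/5}E(\omega(0)).
\]
By (\ref{equiv}) again,
\begin{equation}
\|Q\omega(t)\|^2\le\frac{Ce^{\nu t}}{\nu^{3/5}\,t}\,\|Q\omega(0)\|^2,
\qquad t>0. \label{decay}
\end{equation}
At $t=\tau/\nu$ the factor is $Ce^\tau\tau^{-1}\nu^{2/5}$, which is less than
$\delta^2$ for small $\nu$. This proves both i) and ii).
\end{proof}

\subsection{The anomalous modes on the square torus}

On the square torus $E$ does not control $P_1\omega$. This part of the solution
has no effect on the rest in (\ref{LNS}), but it does in (\ref{NS}). We bound it
by testing against an approximate solution of the adjoint equation. The profile
$e^{-\nu l^3/3}$ used here is familiar from Kelvin's solution for Couette flow.

\begin{lemma}\label{lem-anom}
If $0\le s\le t\le\nu^{-2/3}$, then
$\|\omega(t)\|\le C\nu^{-1/6}\|\omega(s)\|$.
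\end{lemma}

\begin{proof}
By Lemma \ref{lem-energy} and (\ref{equiv}),
$\|Q\omega(t)\|\le C\|\omega(s)\|$. It remains to bound the coefficient $c_0$
in (\ref{chain}) when $\alpha=\kappa=1$. The function $f(z)=e^{-\nu z^3/3}$
satisfies $f'(z)=-\nu z^2f(z)$ and, by scaling,
\begin{equation}
|f^{(j)}(z)|\le C\nu^{j/3}e^{-\nu^{1/3}z},\qquad z\ge0,\quad j=0,1,2.
\label{f}
\end{equation}
For $n\ge0$ set $\phi_n=f(n)$ and $\phi_{-n}=(-1)^nf(n)$, and let
$p=\sum_l\phi_lc_l$. By (\ref{chain}),
\[
\dot p+\nu p=\sum_l\rho_lc_l,\qquad
\rho_l=\frac{a}{2}\,m_l(\phi_{l-1}-\phi_{l+1})-\nu l^2\phi_l .
\]
Here $\rho_0=0$ because $m_0=0$. For $n\ge1$ we have $\rho_{-n}=(-1)^n\rho_n$
and
\[
\rho_n=am_n\Big(\frac{f(n-1)-f(n+1)}{2}+f'(n)\Big)+(1-am_n)f'(n).
\]
The expression in large parentheses is bounded by the maximum of $|f''|$ on
$[n-1,n+1]$. Also $0\le1-am_n\le\nu t+n^{-2}\le\nu^{1/3}+n^{-2}$, and
$n^{-2}|f'(n)|=\nu f(n)$. So (\ref{f}) gives
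$|\rho_n|\le C\nu^{2/3}e^{-\nu^{1/3}n}$, and hence
\[
\|\rho\|_{\ell^2}\le C\nu^{1/2},\qquad\|\phi\|_{\ell^2}\le C\nu^{-1/6}.
\]
The sums $\sum_l\rho_lc_l$ and $p-c_0$ involve only the $c_l$ with $l\ne0$,
whose $\ell^2$ norm is at most $C\|\omega(s)\|$. Therefore
\[
|p(t)|\le|p(s)|+C\nu^{1/2}(t-s)\|\omega(s)\|\le C\nu^{-1/6}\|\omega(s)\|,
\]
and $|p(t)-c_0(t)|\le C\nu^{-1/6}\|\omega(s)\|$. The lemma follows.
\end{proof}

\section{Metastability for the nonlinear equation}

Write $P_2\Omega(0)=-A\cos(y-y_0)$ with $A>0$. The function
$A^{-1}\Omega(t/A,x,y+y_0)$ solves (\ref{NS}) with viscosity $\nu/A$. This
change preserves both conditions in (\ref{data}) and the conclusions of Theorem
\ref{thm-nonlin}. So we may assume that
\[
P_2\Omega(0)=-\cos y,\qquad\|(I-P_2)\Omega(0)\|\le d\nu,
\]
and that $\nu$ is small.

\subsection{Damping at an intermediate time}

Let $G=L\Omega=\Omega-\Psi$. Since $U\cdot\nabla\Psi=0$, equation (\ref{NS}) is
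\begin{equation}
\partial_t\Omega+U\cdot\nabla G=\nu\Delta\Omega . \label{NSG}
\end{equation}
Pairing with $G$ gives $\frac{d}{dt}E(\Omega)\le-2\nu\|\nabla G\|^2$, as in
Lemma \ref{lem-energy}. Moreover $E\ge0$, and $E(\Omega(0))\le d^2\nu^2$ because
$LP_2=0$. Hence
\begin{equation}
\int_0^\infty\|\nabla G\|^2\,dt\le d^2\nu,\qquad
\int_0^t\|\nabla G\|\,ds\le d\sqrt{\nu t}. \label{apriori}
\end{equation}

From now on $\omega=P_{\neq0}\Omega$ and $g=L\omega=P_{\neq0}G$. Decompose the
velocity as
\[
U=\big(e^{-\nu t}\sin y+\tilde u(t,y),\,0\big)+V,\qquad V=P_{\neq0}U,
\]
and let $v$ be the second component of $V$. The non-shear and shear parts of
(\ref{NSG}) are
\begin{gather}
\partial_t\omega+e^{-\nu t}\sin y\,\partial_xL\omega-\nu\Delta\omega=-F,\qquad
F=\tilde u\,\partial_xg+P_{\neq0}(V\cdot\nabla G), \label{nonshear}\\
\partial_t\tilde u-\nu\partial_y^2\tilde u=P_0(vg). \label{shear}
\end{gather}
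To get (\ref{shear}) we integrated once in $y$. No constant appears, because
$\tilde u$ and $vg=\partial_x\psi\,(\Delta+1)\psi$, with $\psi=P_{\neq0}\Psi$,
have mean zero. Since $\partial_y\tilde u(0)=-P_0(I-P_2)\Omega(0)$, we have
$\|\tilde u(0)\|_{L^\infty}\le C\nu$. Finally, the Sobolev inequality in $y$
gives $\sup_y\|h(\cdot,y)\|_{L^2_x}\le C\|\nabla h\|$ for $h\in X\cap H^1$.
As $\|\nabla v\|\le\|\omega\|$, it follows that
\begin{equation}
\|P_0(vg)\|\le C\|\omega\|\,\|g\|,\qquad
\|P_0(vg)\|_{L^\infty}\le C\|\omega\|\,\|\nabla g\|. \label{stress}
\end{equation}

\begin{proposition}\label{prop}
Let $T=\nu^{-5/8}$. If $\nu$ is small in terms of $\alpha$ and $d$, then
\[
\|Q\omega(T)\|\le C\nu^{1/80}\|\omega(0)\| .
\]
\end{proposition}

\begin{proof}
Put
\[
\theta=\nu T=\nu^{3/8},\qquad N=\int_0^T\|F\|\,dt,\qquad M=\|\omega(0)\|+N .
\]
The number $N$ is finite, since $\Omega\in L^\infty_tL^2\cap L^2_tH^1$ implies
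that $\tilde u$ and $V$ lie in $L^2_tL^\infty$. Let $S(t,s)$ be the solution
operator of (\ref{LNS}) on $X$. By (\ref{nonshear}),
\begin{equation}
\omega(t)=S(t,0)\omega(0)-\int_0^tS(t,s)F(s)\,ds . \label{duhamel}
\end{equation}
Since $T\le\nu^{-2/3}$, Lemmas \ref{lem-energy} and \ref{lem-anom} and
Minkowski's inequality give, for $t\le T$,
\[
\|\omega(t)\|\le C\nu^{-1/6}M,\qquad\|g(t)\|\le CM,\qquad
\nu\int_0^T\|\nabla g\|^2\,dt\le CM^2 .
\]
The last bound and (\ref{apriori}) imply, respectively,
\begin{equation}
\nu\int_0^T\|\nabla g\|\,dt\le C\theta^{1/2}M,\qquad
\int_0^T\|\nabla g\|\,dt\le C\theta^{1/2}. \label{two}
\end{equation}

We estimate the two terms of $F$. The maximum principle for (\ref{shear}),
together with (\ref{stress}) and the second bound in (\ref{two}), yields
\[
\sup_{t\le T}\|\tilde u\|_{L^\infty}\le C\nu+C\theta^{1/2}\nu^{-1/6}M .
\]
Use the first bound in (\ref{two}) with the first summand and the second bound
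with the second. This gives
\[
\int_0^T\|\tilde u\,\partial_xg\|\,dt\le C(\theta^{1/2}+\theta\nu^{-1/6})M .
\]
Next, the embedding $H^{3/2}\subset L^\infty$ and the identity
$\omega=g-\Delta^{-1}\omega$ give
\[
\|V\|_{L^\infty}^2\le C\|\omega\|_{H^{1/2}}^2
\le C\|\omega\|^2+C\|g\|\,\|\nabla g\| .
\]
So by (\ref{apriori}) and (\ref{two}),
\[
\int_0^T\|V\cdot\nabla G\|\,dt
\le d\Big(\nu\int_0^T\|V\|_{L^\infty}^2\,dt\Big)^{1/2}
\le C(\theta^{1/2}\nu^{-1/6}+\theta^{1/4})M .
\]
The largest of these coefficients is $\theta^{1/2}\nu^{-1/6}=\nu^{1/48}$. Thus
$N\le C\nu^{1/48}(\|\omega(0)\|+N)$, and for small $\nu$ we conclude that
$N\le C\nu^{1/48}\|\omega(0)\|$.

Now apply $Q$ to (\ref{duhamel}) at $t=T$. Estimate the first term by
(\ref{decay}), where $\nu^{-3/5}T^{-1}=\nu^{1/40}$, and the integral by Lemma
\ref{lem-energy} and (\ref{equiv}). We obtain
\[
\|Q\omega(T)\|\le C\nu^{1/80}\|\omega(0)\|+CN\le C\nu^{1/80}\|\omega(0)\| .
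\qedhere
\]
\end{proof}

\subsection{The cases of rectangular and square tori}

\begin{proof}[Proof of Theorem \ref{thm-nonlin}]
Take $\nu$ so small that Proposition \ref{prop} applies and $T\le\tau/\nu$.

i) Let $\alpha>1$, so that $Q=I$ and $E(\omega)$ is comparable to
$\|\omega\|^2$. Pair (\ref{nonshear}) with $g$. The transport of $g$ by the
divergence-free field $U$ contributes nothing, and only the term
$v\,\partial_yP_0G$ of $F$ remains. By (\ref{stress}),
\[
\frac{d}{dt}E(\omega)\le-2\langle P_0(vg),\partial_yP_0G\rangle
\le C\|\nabla G\|\,E(\omega).
\]
Gronwall's inequality and (\ref{apriori}) give
\[
\|\omega(\tau/\nu)\|\le Ce^{C\sqrt\tau}\|\omega(T)\|
\le Ce^{C\sqrt\tau}\nu^{1/80}\|\omega(0)\| ,
\]
and the factor is less than $\delta$ for small $\nu$.

ii) Let $\alpha=1$, so that $Q=I-P_1$. By Proposition \ref{prop}, the required
inequality holds at $t=T$ as soon as $C\nu^{1/80}<\delta$.
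\end{proof}

\begin{remark}
Lemma \ref{lem-anom} has content only on the square torus. There the anomalous
modes are driven linearly by the other modes: for $\kappa=1$, (\ref{chain})
gives $\dot c_0+\nu c_0=\frac a2(g_1-g_{-1})$. This forcing has no small factor.
It is not included in the differential inequality for these modes in Section 3.2
of the July 2017 version of \cite{LX}, and Lemma \ref{lem-anom} replaces that
step.
\end{remark}

\begin{remark}
The proof of Proposition \ref{prop} needs a time $T$ that exceeds the linear
damping time and satisfies $\nu^{-1/6}(\nu T)^{1/2}\ll1$, that is,
$T\ll\nu^{-2/3}$. Lemma \ref{lem-flux} with $H^{-s}$ in place of $H^{-3/2}$
would give the damping time $\nu^{-s/(1+s)}$. Any $s>0$ would therefore prove
Theorem \ref{thm-lin}, while our proof of Theorem \ref{thm-nonlin} ii) needs
$s<2$. This is why we kept the term $|l|^3$ in the lower bound for $r_l$.
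\end{remark}

\end{document}
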